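\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Sample regularity from the mean value property]
{Gaussian random fields on spheres: Sample regularity
from the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Lang and Schwab which derives
sample H\"older continuity and differentiability of an isotropic Gaussian
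random field on a sphere from the summability of its angular power
spectrum. Dyadic blocks of the Karhunen--Lo\`eve expansion are regarded as
harmonic polynomials on the ambient space, and their H\"older norms are
bounded with the mean value property. All dimensions and all orders of
smoothness are treated at once. No continuity criterion, embedding theorem
or elliptic regularity theory on the sphere is used. Convergence rates of
the truncated expansion in H\"older norms are obtained from the same
estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The law of a centered, isotropic Gaussian random field (GRF) on the unit
sphere $\IS^{d-1}\subset\R^d$ is determined by its angular power spectrum
$(A_\ell,\ell\in\N_0)$; see \citet{Y83} and \citet{MP11}. In applications
and in numerical analysis one needs to read off the smoothness of the
samples from this sequence. The basic result is due to
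\citet[Theorems~4.5--4.7]{LS15}: if
$\sum_\ell A_\ell\,\ell^{d-2+\beta}$ is finite for some $\beta>0$, then the
field has a modification with samples in $C^\gamma(\IS^{d-1})$ for all
$\gamma<\beta/2$. The purpose of this paper is to prove this theorem, in its
full generality, by elementary means.

The known proofs rest on substantial auxiliary results. \citet{LS15} bound
the increments of the covariance kernel and apply a Kolmogorov--Chentsov
theorem on manifolds [cp.~\citet{AL14}]. They reach higher derivatives
through the H\"older theory of pseudodifferential operators in \citet{T81}.
The shortest argument that we know is that of
\citet[Theorem~2.2]{HLS18} on $\IS^2$. It computes high moments of the field
in the Bessel potential spaces $(1-\Delta_{\IS^2})^{-s/2}L^p(\IS^2)$ and
leaves the analytic work to the embedding of these spaces into H\"older
spaces. \citet{KOPP18} treat far more general index spaces by a dyadic
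decomposition. They use a sampling theorem on nets, a maximal inequality for
Gaussian vectors and a Littlewood--Paley theory built on heat kernel bounds.

Our proof works in the ambient space. A sum of spherical harmonics of degree
at most $n$ is a harmonic polynomial on $\R^d$. If its coefficients are those
of an isotropic GRF, then its standard deviation in the ball of radius
$1+1/n$ is at most $e$ times that on the sphere. In this ball every point of
the sphere is an interior point, at distance $1/n$ from the boundary. The
mean value property therefore controls all derivatives on the sphere, at the
price of a factor $n$ for each. The theorem follows by summing a geometric
series.

The ingredients are classical. Dyadic blocks have long been used for random
Fourier series [see \citet{SZ54} and \citet{K85}], and they are used for the
present problem by \citet{KOPP18}. We integrate high Gaussian moments in
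space as \citet{HLS18} do. Averages of harmonic polynomials over Euclidean
balls of radius comparable to $1/n$ appear in the work of \citet{MO08} on
norms of spherical polynomials, and the growth of random harmonic functions
inside the ball is studied by \citet{E14}. Our contribution is the
observation that the moments can be computed in the enlarged ball, which
makes the auxiliary results above unnecessary.

Section~\ref{sec:fields} fixes the notation and records the variance of the
terms of the Karhunen--Lo\`eve expansion. Section~\ref{sec:regularity}
contains the proof of the regularity theorem. In Section~\ref{sec:approx},
which is not needed for that proof, we apply the same estimate to the
truncation error.

\section{Isotropic Gaussian random fields and solid harmonics}
\label{sec:fields}

In this section we recall the expansion that defines the angular power
spectrum, and we extend its terms from the sphere to $\R^d$. Let $d\ge2$ and
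let $(\Omega,\mathcal{A},\IP)$ be a probability space. We write $|\cdot|$ for
the Euclidean norm, $B_r$ for the ball in $\R^d$ with center $0$ and radius
$r$, and $\omega_d$ for the surface area of $\IS^{d-1}$.

\begin{definition}
A jointly measurable map $T\colon\Omega\times\IS^{d-1}\to\R$ is an
\emph{isotropic GRF} if its finite-dimensional distributions are Gaussian,
its mean is constant, and the covariance of $T(x)$ and $T(y)$ depends only on
$\langle x,y\rangle$. A \emph{modification} of $T$ is a jointly measurable
map $\tilde T$ with $\IP(\tilde T(x)=T(x))=1$ for every $x\in\IS^{d-1}$.
\end{definition}

A constant does not affect regularity, so we take $T$ to be centered.

Let $\cH_\ell$ be the space of real harmonic polynomials on $\R^d$ that are
homogeneous of degree $\ell$, and let $h(\ell,d)$ be its dimension. Choose a
basis $(S_{\ell m},m=1,\ldots,h(\ell,d))$ of $\cH_\ell$ that is orthonormal
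in $L^2(\IS^{d-1})$. The Karhunen--Lo\`eve expansion states that there are
numbers $A_\ell\ge0$ and independent random variables
$a_{\ell m}\sim\cN(0,A_\ell)$ such that, for every $x\in\IS^{d-1}$,
\begin{equation}\label{eq:KL}
T(x)=\sum_{\ell=0}^\infty T_\ell(x)\quad\text{in }L^2(\Omega),
\qquad\text{where}\quad
T_\ell:=\sum_{m=1}^{h(\ell,d)}a_{\ell m}S_{\ell m};
\end{equation}
see \citet[Section~I.5.1]{Y83}. The mean square continuity assumed there is
automatic by \citet{MP13}. The sequence $(A_\ell,\ell\in\N_0)$ is, by
definition, the \emph{angular power spectrum} of $T$.

Each $T_\ell$ is a random harmonic polynomial, and we regard it as a function
on all of $\R^d$. The random polynomials $T_\ell$ are independent. We set
$v_\ell:=A_\ell\,h(\ell,d)/\omega_d$ and include the proof of two standard
facts.

\begin{lemma}\label{lem:variance}
For all $\ell\in\N_0$ and $x\in\R^d$, the random variable $T_\ell(x)$ is
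$\cN(0,v_\ell|x|^{2\ell})$ distributed. Moreover
$h(\ell,d)\le2(\ell+1)^{d-2}$.
\end{lemma}

\begin{proof}
The variance of $T_\ell(x)$ is $A_\ell\sum_mS_{\ell m}(x)^2$. The sum is the
same for all orthonormal bases of $\cH_\ell$, and rotations map orthonormal
bases to orthonormal bases. Hence the sum is constant on $\IS^{d-1}$, and
integration shows that the constant is $h(\ell,d)/\omega_d$. Homogeneity
gives the first claim.

Write $u\in\cH_\ell$ as $u=\sum_ix_d^i\,u_i(x_1,\ldots,x_{d-1})$. Then
$\Delta u=0$ reads $(i+2)(i+1)u_{i+2}=-\Delta u_i$, so $u_0$ and $u_1$
determine $u$. Each of them is homogeneous of degree at most $\ell$ in $d-1$
variables, and so has at most $(\ell+1)^{d-2}$ coefficients.
\end{proof}

H\"older spaces are defined as usual. Let $D$ be the closed unit ball of
$\R^{d-1}$. Fix finitely many smooth local parametrizations $\psi_i$ of
$\IS^{d-1}$, defined in a neighborhood of $D$, such that the images of the
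interior of $D$ cover the sphere. For $\gamma=k+\theta$ with $k\in\N_0$ and
$\theta\in[0,1)$, the Banach space $C^\gamma=C^\gamma(\IS^{d-1})$ consists of
the $k$ times continuously differentiable functions $f$ for which
\[
\|f\|_{C^\gamma}:=\max_g\biggl(\sup_{s\in D}|g(s)|
+\sup_{s,t\in D,\;s\ne t}\frac{|g(s)-g(t)|}{|s-t|^\theta}\biggr)<+\infty .
\]
Here $g$ runs through the partial derivatives $\partial^\nu(f\circ\psi_i)$ of
order $|\nu|\le k$. These spaces decrease as $\gamma$ increases.

\section{Sample H\"older regularity}\label{sec:regularity}

We now prove the regularity theorem, under the same hypothesis as
\citet{LS15}. In this section $C$ denotes constants that depend only on $d$,
$\gamma$ and the fixed parametrizations.

\begin{assumption}\label{ass:sum}
For some $\beta>0$ the angular power spectrum satisfies
\[
\sum_{\ell=0}^\infty A_\ell\,\ell^{d-2+\beta}<+\infty .
\]
\end{assumption}

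The first lemma is deterministic. It is a form of the interior estimate for
harmonic functions [cp.~\citet[Section~2.2.3]{Ev10}], and its proof uses only
that a harmonic function equals its mean over spheres.

\begin{lemma}\label{lem:mean}
Let $u$ be harmonic on $\R^d$. Then for all $\gamma\ge0$, $n\in\N$ and
$p\in[1,+\infty)$,
\[
\|u\|_{C^\gamma(\IS^{d-1})}\le C\,n^{\gamma+d/p}\,\|u\|_{L^p(B_{1+1/n})} .
\]
\end{lemma}

\begin{proof}
Write $\gamma=k+\theta$ as above and set
$M:=n^{d/p}\|u\|_{L^p(B_{1+1/n})}$. Fix a smooth radial function $\varphi$
with support in $B_1$ and integral one, and let
$\varphi_n(x):=n^d\varphi(nx)$. By the mean value property $u=u*\varphi_n$,
and therefore $\partial^\nu u=u*\partial^\nu\varphi_n$. At a point
$x\in\IS^{d-1}$ this convolution involves only the values of $u$ in
$B_{1+1/n}$. H\"older's inequality with $1/p+1/q=1$ gives
\[
|\partial^\nu u(x)|
\le\|\partial^\nu\varphi_n\|_{L^q(\R^d)}\,\|u\|_{L^p(B_{1+1/n})}
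=\|\partial^\nu\varphi\|_{L^q(\R^d)}\,n^{|\nu|}M ,
\]
and $\|\partial^\nu\varphi\|_{L^q(\R^d)}$ is bounded uniformly in
$q\in[1,+\infty]$.

By the chain rule, every derivative $g$ of $u\circ\psi_i$ of order at most
$k$ satisfies $|g|\le Cn^kM$ and $|\nabla g|\le Cn^{k+1}M$ on $D$. Since $D$
is convex, it follows for $s,t\in D$ that
\[
|g(s)-g(t)|\le Cn^kM\min\{1,n|s-t|\}\le Cn^{k+\theta}M\,|s-t|^\theta .
\qedhere
\]
\end{proof}

We apply this to the sums $T_I:=\sum_{\ell\in I}T_\ell$ over finite sets $I$.
If the degrees do not exceed $n$, passing to the larger ball costs only a
constant factor.

\begin{lemma}\label{lem:block}
Let $n\in\N$ and $I\subset\{0,\ldots,n\}$. Then for all $\gamma\ge0$ and
$p\in[1,+\infty)$,
\[
\|T_I\|_{L^p(\Omega;C^\gamma)}
\le C\sqrt p\;n^{\gamma+d/p}\Bigl(\sum_{\ell\in I}v_\ell\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Set $\sigma^2:=\sum_{\ell\in I}v_\ell$. By Lemma~\ref{lem:variance} and
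independence, $T_I(x)$ is a centered Gaussian random variable, and for
$x\in B_{1+1/n}$ its variance is
\[
\sum_{\ell\in I}v_\ell|x|^{2\ell}\le(1+1/n)^{2n}\sigma^2\le e^2\sigma^2 .
\]
A standard normal variable $Z$ satisfies $\|Z\|_{L^p(\Omega)}\le\sqrt p$,
because $\E(Z^{2r})=1\cdot3\cdots(2r-1)\le r^r$ for $r=\lceil p/2\rceil$.
Hence, by Fubini's theorem,
\[
\E\bigl(\|T_I\|_{L^p(B_{1+1/n})}^p\bigr)
=\int_{B_{1+1/n}}\E\bigl(|T_I(x)|^p\bigr)\,dx
\le\vol(B_2)\,\bigl(e\sqrt p\,\sigma\bigr)^p .
\]
Every sample of $T_I$ is harmonic, so Lemma~\ref{lem:mean} yields the claim.
\end{proof}

It remains to sum over dyadic blocks. The result is Theorem~4.7 of
\citet{LS15}, which for $d=3$ contains their Theorems~4.5 and~4.6.

\begin{theorem}\label{thm:main}
Let $T$ be a centered, isotropic GRF on $\IS^{d-1}$, $d\ge2$, that satisfies
Assumption~\ref{ass:sum}. Then $T$ has a modification all of whose samples
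belong to $C^\gamma(\IS^{d-1})$ for every $\gamma\in[0,\beta/2)$. In
particular, with $k:=\lceil\beta/2\rceil-1$, the samples have continuous
derivatives up to order $k$, and those of order $k$ are H\"older continuous
with exponent $\gamma-k$ for every $\gamma\in(k,\beta/2)$.
\end{theorem}

\begin{proof}
Let $I_0:=\{0,1\}$ and $I_j:=\{\ell\in\N,\,2^{j-1}<\ell\le2^j\}$ for
$j\in\N$. The number $K^2:=2^\beta\sum_\ell v_\ell(\ell+1)^\beta$ is finite
by Assumption~\ref{ass:sum} and the bound on $h(\ell,d)$. Since
$\ell+1\ge2^{j-1}$ on $I_j$, we have
\begin{equation}\label{eq:dyadic}
\sum_{\ell\in I_j}v_\ell\le K^2\,2^{-j\beta}\qquad\text{for all }j\in\N_0 .
\end{equation}
Given $\gamma\in[0,\beta/2)$, choose $p\ge1$ with $\gamma+d/p<\beta/2$.
Lemma~\ref{lem:block} with $n=2^j$ gives
\[
\E\Bigl(\sum_{j=0}^\infty\|T_{I_j}\|_{C^\gamma}\Bigr)
\le\sum_{j=0}^\infty\|T_{I_j}\|_{L^p(\Omega;C^\gamma)}
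\le CK\sqrt p\sum_{j=0}^\infty2^{j(\gamma+d/p-\beta/2)}<+\infty .
\]
Thus $\sum_jT_{I_j}$ converges $\IP$-almost surely in the Banach space
$C^\gamma$. Applying this to a sequence of exponents that increases to
$\beta/2$, we find one event of probability one on which the series converges
in $C^\gamma$ for all $\gamma<\beta/2$.

Let $\tilde T$ be the sum of the series on this event and zero elsewhere. It
is jointly measurable, being a pointwise limit of jointly measurable maps.
For each $x\in\IS^{d-1}$ the partial sums converge to $\tilde T(x)$ almost
surely, and to $T(x)$ in $L^2(\Omega)$ by \eqref{eq:KL}. Therefore
$\tilde T$ is a modification of $T$.
\end{proof}

\begin{remark}\label{rem:dyadic}
Assumption~\ref{ass:sum} enters the proof only through \eqref{eq:dyadic}. If
$A_\ell=O(\ell^{-\alpha})$ with $\alpha>d-1$, then
$v_\ell=O(\ell^{d-2-\alpha})$, and \eqref{eq:dyadic} holds for some $K$ with
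$\beta=\alpha+1-d$. On $\IS^2$, for instance, $\alpha=3$ gives all exponents
$\gamma<1/2$ and $\alpha=5$ gives all $\gamma<3/2$. Since composition with a
smooth function preserves $C^\gamma$, the lognormal field $\exp(\tilde T)$
has the regularity stated for $\tilde T$.
\end{remark}

\section{Approximation in H\"older norms}\label{sec:approx}

In this section we identify $T$ with the modification just constructed and
compare it with the truncated expansions
$T^\kappa:=\sum_{\ell=0}^\kappa T_\ell$. The constant in
Lemma~\ref{lem:block} does not depend on $p$, so we may let $p$ grow with the
degree. The loss $n^{d/p}$ then becomes logarithmic.

\begin{theorem}\label{thm:approx}
Let $T$ be a centered, isotropic GRF on $\IS^{d-1}$ that satisfies
\eqref{eq:dyadic} for some $\beta,K>0$. Let $\gamma\in[0,\beta/2)$ and
$\delta:=\beta/2-\gamma$. Then there is a constant $\hat C$, depending only
on $d$, $\beta$ and $\gamma$, such that for all $p\in[1,+\infty)$ and all
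integers $\kappa\ge2$,
\[
\|T-T^\kappa\|_{L^p(\Omega;C^\gamma)}
\le\hat CK\sqrt{p+\log\kappa}\;\kappa^{-\delta}.
\]
Furthermore
$\|T-T^\kappa\|_{C^\gamma}=O(\sqrt{\log\kappa}\,\kappa^{-\delta})$ as
$\kappa\to\infty$, $\IP$-almost surely.
\end{theorem}

\begin{proof}
Choose $J$ with $2^{J-1}\le\kappa<2^J$ and set
$I_j':=\{\ell\in I_j,\,\ell>\kappa\}$. Then
$T-T^\kappa=\sum_{j\ge J}T_{I_j'}$ almost surely in $C^\gamma$. We apply
Lemma~\ref{lem:block} with $n=2^j$ and with $p+j$ in place of $p$. Since
$n^{d/(p+j)}\le2^d$, this gives
\[
\|T-T^\kappa\|_{L^p(\Omega;C^\gamma)}
\le CK\sum_{j=J}^\infty\sqrt{p+j}\;2^{-j\delta}
\le CK\sqrt{p+J}\;2^{-J\delta}\sum_{i=0}^\infty\sqrt{1+i}\;2^{-i\delta}.
\]
The first claim follows from $2^{-J}<\kappa^{-1}$ and $J\le3\log\kappa$.
Markov's inequality with $p=2\log\kappa$ now yields
\[
\IP\bigl(\|T-T^\kappa\|_{C^\gamma}
>e\hat CK\sqrt{3\log\kappa}\;\kappa^{-\delta}\bigr)
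\le e^{-p}=\kappa^{-2},
\]
and the second claim follows from the Borel--Cantelli lemma.
\end{proof}

For $A_\ell=O(\ell^{-\alpha})$ on $\IS^2$ with $\alpha>2$,
\citet[Section~5]{LS15} prove the rate $\kappa^{-(\alpha-2)/2}$ in
$L^p(\Omega;L^2(\IS^2))$, while their experiments measure the maximal error
on a grid. By Remark~\ref{rem:dyadic} and Theorem~\ref{thm:approx} with
$\gamma=0$, this rate holds in the uniform norm up to a factor
$\sqrt{\log\kappa}$. In H\"older norms on $\IS^2$, every algebraic rate below
$\delta$ was obtained earlier by \citet[Theorem~2.2]{HLS18}.

\begin{thebibliography}{99}

\bibitem[Andreev and Lang(2014)]{AL14}
Andreev, R. and Lang, A. (2014).
Kolmogorov--Chentsov theorem and differentiability of random fields on
manifolds. \emph{Potential Anal.} \textbf{41} 761--769.

\bibitem[Eikrem(2014)]{E14}
Eikrem, K.~S. (2014).
Random harmonic functions in growth spaces and Bloch-type spaces.
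\emph{Canad. J. Math.} \textbf{66}. arXiv:1205.4637.

\bibitem[Evans(2010)]{Ev10}
Evans, L.~C. (2010).
\emph{Partial Differential Equations}, 2nd ed.
Amer. Math. Soc., Providence, RI.

\bibitem[Herrmann, Lang and Schwab(2018)]{HLS18}
Herrmann, L., Lang, A. and Schwab, Ch. (2018).
Numerical analysis of lognormal diffusions on the sphere.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{6} 1--44.
arXiv:1601.02500.

\bibitem[Kahane(1985)]{K85}
Kahane, J.-P. (1985).
\emph{Some Random Series of Functions}, 2nd ed.
Cambridge Univ. Press, Cambridge.

\bibitem[Kerkyacharian et~al.(2018)]{KOPP18}
Kerkyacharian, G., Ogawa, S., Petrushev, P. and Picard, D. (2018).
Regularity of Gaussian processes on Dirichlet spaces.
\emph{Constr. Approx.} \textbf{47} 277--320. arXiv:1508.00822.

\bibitem[Lang and Schwab(2015)]{LS15}
Lang, A. and Schwab, Ch. (2015).
Isotropic Gaussian random fields on the sphere: Regularity, fast simulation
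and stochastic partial differential equations.
\emph{Ann. Appl. Probab.} \textbf{25} 3047--3094. arXiv:1305.1170.

\bibitem[Marinucci and Peccati(2011)]{MP11}
Marinucci, D. and Peccati, G. (2011).
\emph{Random Fields on the Sphere}. Cambridge Univ. Press, Cambridge.

\bibitem[Marinucci and Peccati(2013)]{MP13}
Marinucci, D. and Peccati, G. (2013).
Mean-square continuity on homogeneous spaces of compact groups.
\emph{Electron. Commun. Probab.} \textbf{18} no.~37, 1--10.

\bibitem[Marzo and Ortega-Cerd\`a(2008)]{MO08}
Marzo, J. and Ortega-Cerd\`a, J. (2008).
Equivalent norms for polynomials on the sphere.
\emph{Int. Math. Res. Not. IMRN}. arXiv:math/0703588.

\bibitem[Salem and Zygmund(1954)]{SZ54}
Salem, R. and Zygmund, A. (1954).
Some properties of trigonometric series whose terms have random signs.
\emph{Acta Math.} \textbf{91} 245--301.

\bibitem[Taylor(1981)]{T81}
Taylor, M.~E. (1981).
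\emph{Pseudodifferential Operators}. Princeton Univ. Press, Princeton, NJ.

\bibitem[Yadrenko(1983)]{Y83}
Yadrenko, M.~I. (1983).
\emph{Spectral Theory of Random Fields}. Optimization Software, New York.

\end{thebibliography}

\end{document}
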